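\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{notation}{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
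\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stochastic multi-solitons with slowly decaying noise]{Multi-solitons to mass-supercritical stochastic nonlinear Schr\"odinger equations with slowly decaying noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multi-solitons, stochastic nonlinear Schr\"odinger equations, mass-supercriticality}
\subjclass[2020]{60H15, 35C08, 35Q55}

\begin{abstract}
We construct multi-solitons for the focusing mass-supercritical Schr\"odinger equation driven by the conservative noise $\sum_l\phi_l(x)g_l(t)dB_l(t)$, where the $\phi_l$ behave like symbols of order $-\nu\le0$. In dimensions $d\le5$ the condition $\int^\infty t^{-2\nu}|g(t)|^2dt<\infty$ suffices. In higher dimensions we need an explicit additional power of $t$. For $d\le 5$ this removes the decay hypotheses that R\"ockner, Su, Sun and Zhang impose beyond asymptotic flatness and $g\in L^2$. In every dimension it admits noise that does not decay in time. We identify the leading term of the error, show that the solutions can be chosen measurably, and prove that the integral condition is necessary in a class containing them. For $g\equiv1$ the threshold in this class is $\nu=1/2$. The main tool is a quadratic form, conserved by the linearized flow, which equals the mass up to a localized correction.
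\end{abstract}

\maketitle

\section{Introduction and formulation of main results}

\subsection{Introduction}
This paper concerns the stochastic nonlinear Schr\"odinger equation
\begin{equation}\label{SNLS}\tag{SNLS}
dX=i\Delta X\,dt+i|X|^{p-1}X\,dt+iX\circ dW,\qquad 1+\frac4d<p<1+\frac4{(d-2)_+},
\end{equation}
on $\R^d$, $d\ge1$, with the Stratonovich noise
\[
W(t,x)=\sum_{l=1}^N\phi_l(x)M_l(t),\qquad M_l(t)=\int_0^tg_l(s)\,dB_l(s).
\]
The $B_l$ are independent Brownian motions on a complete stochastic basis $(\Omega,\mathscr F,\{\mathscr F_t\},\mathbb P)$, the $\phi_l\in C_b^\infty(\R^d)$ are real, and $g=(g_l)$ is real and progressively measurable. See \cite{dD03,BRZ16} for the Cauchy problem.

Without noise, solutions that converge to a sum of solitary waves were found by Merle \cite{M90} in the mass-critical case, by Martel and Merle \cite{MM06} in the subcritical case, and by C\^ote, Martel and Merle \cite{CMM11} in the supercritical case. In the last case they come in families \cite{C14}. The motion of a single soliton in a deterministic or random potential has been described over long finite times in \cite{FGJS04,AS09,dF09}.

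Stochastic multi-solitons were constructed by R\"ockner, Su and Zhang \cite{RSZ23} for $p\le1+4/d$, and by R\"ockner, Su, Sun and Zhang \cite{RSSZ25} in the present range. The main result of \cite{RSSZ25}, Theorem 1.2 there, is the closest to ours. It assumes that $g\in L^2(\R^+)$ almost surely and that
\begin{equation}\label{A0}\tag{A0}
|x|^2\partial^\beta\phi_l(x)\to0\quad\text{as }|x|\to\infty,\qquad\beta\ne0.
\end{equation}
It also needs a hypothesis (A1), which has two alternatives. In the first, the $\phi_l$ and their derivatives decay exponentially, and the convergence is exponential. In the second, they decay like $|x|^{-\nu_*}$ with $\nu_*$ above a non-explicit constant $\nu_0\ge4d$, and
\begin{equation}\label{old}
\int_t^\infty g_l^2ds\ \log\Big(\int_t^\infty g_l^2ds\Big)^{-1}\le\frac{c^*}{t^2}\qquad\text{for large }t.
\end{equation}
The rate is then $t^{1-\nu_*/2}$, after a change of gauge. Measurability of the solutions is left open in \cite[Remark 1.5]{RSSZ25}.

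Our aim is to find how much decay is really needed. We remove \eqref{old} in all dimensions and the whole of (A1) for $d\le5$. We also allow $g\notin L^2$, in particular the time-homogeneous noise $g\equiv1$.

\subsection{Main results}
We work with pathwise solutions, defined through the rescaling transform of \cite{BRZ16}.

\begin{definition}
A solution to \eqref{SNLS} on an interval $I$ is a function $X\in C(I;H^1)$ such that $Z=e^{-iW}X$ satisfies $i\partial_tZ+(\na+i\na W)^2Z+|Z|^{p-1}Z=0$ in $H^{-1}$.
\end{definition}

If $g$ is controlled by $B$, such an $X$ solves \eqref{SNLS} in the rough path sense of \cite{RSZ23,RSSZ25}. See \cite[Theorem 1.6]{RSSZ25}, whose proof is local in time. Our assumptions on the noise are the following.

\begin{itemize}
\item[(H0)] For some $\nu\ge0$ and all $|\beta|\le3$, $\ |\partial^\beta\phi_l(x)|\le C\la x\ra^{-\nu-(|\beta|\wedge2)}$. If $\nu=0$ we also require, for the local theory only, that $|\na\phi_l|\le C\la x\ra^{-1-\nu'}$ for some $\nu'>0$.
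\item[(H1)] $\sup_{t\ge0}\int_t^{t+1}|g|^2ds<\infty$ almost surely.
\end{itemize}
Note that \eqref{A0} implies (H0) with $\nu=0$, and that (H1) holds if $g$ is bounded or square integrable.

Fix $w_k>0$, $\alpha_k^0\in\R^d$, $\theta_k^0\in\R$ and distinct velocities $v_k\in\R^d\setminus\{0\}$, $1\le k\le K$. Let $Q_k$ be the positive radial $H^1$ solution of $\Delta Q_k-w_k^{-2}Q_k+Q_k^p=0$, and put $x_k^0(t)=v_kt+\alpha_k^0$. Define
\[
R_k[\alpha,\theta](t,x)=Q_k(x-x_k^0(t)-\alpha)\,e^{i(\frac12v_k\cdot x-\frac14|v_k|^2t+w_k^{-2}t+\theta_k^0+\theta)},\qquad R=\sum_{k=1}^KR_k[0,0].
\]
The distance from $X$ to the solitary waves with free positions and phases is
\[
\dist(t,X)=\inf\Big\{\Big\|X(t)-\sum_kR_k[\alpha_k,\theta_k](t)\Big\|_{H^1}:\ |\alpha_k|\le1,\ \theta_k\in\R\Big\}.
\]
The effect of the noise on the $k$-th wave will be described by
\[
\alpha_k^*(t)=2\sum_l\int_t^\infty(s-t)\na\phi_l(x_k^0(s))\,dM_l(s),\qquad\theta_k^*(t)=-\sum_l\int_t^\infty\phi_l(x_k^0(s))\,dM_l(s).
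\]

\begin{theorem}\label{main}
Assume (H0), (H1) and
\begin{equation}\label{cond}
\int_1^\infty t^{2(\sigma-\nu)}|g(t)|^2dt<\infty\quad\text{a.s.,}\qquad\text{for some }\sigma\ge0\text{ with }\sigma>\frac{d-6}4.
\end{equation}
Then there exist a finite random time $T_0$ and a solution $X$ to \eqref{SNLS} on $[T_0,\infty)$, both $\mathscr F$-measurable, such that almost surely, for $t\ge T_0$,
\begin{equation}\label{est}
\Big\|X(t)-\sum_kR_k[\alpha_k^*(t),\theta_k^*(t)](t)\Big\|_{H^1}\le t^{-\sigma-\frac12},\qquad\dist(t,X)\le t^{-\sigma-1}\log^4t.
\end{equation}
Moreover $|\alpha_k^*|+|\theta_k^*|=o(t^{-\sigma})$, so that
\begin{equation}\label{est2}
\|X(t)-R(t)\|_{H^1}=o(t^{-\sigma})\qquad\text{as }t\to\infty.
\end{equation}
If the $\partial^\beta\phi_l$, $|\beta|\le3$, decay exponentially, one can also achieve $\|X(t)-R(t)\|_{H^1}\le e^{-\delta t}$ for a deterministic $\delta>0$.
\end{theorem}

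For $d\le5$ one may take $\sigma=0$. The next result shows that \eqref{cond} is then sharp.

\begin{theorem}\label{nec}
Assume (H0) with $\nu>0$, and (H1). Almost surely on the event
\[
\Big\{\sum_l\int_0^\infty\phi_l(x_k^0(t))^2g_l(t)^2dt=\infty\ \text{ for some }k\Big\},
\]
no solution $X$ on any interval $[T_0,\infty)$ satisfies
\begin{equation}\label{class}
\|X(t)-R(t)\|_{H^1}\to0\quad\text{and}\quad\dist(t,X)=O(t^{-s})\ \text{ for some }s>\tfrac12.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $d\le5$, then \eqref{A0} and $g\in L^2(\R^+)$ alone give a solution with $\|X-R\|_{H^1}\to0$.
\item[(ii)] Let $d\ge1$, $g\in L^2(\R^+)$ and $|\partial^\beta\phi_l|\le C\la x\ra^{-\nu_*}$ for $|\beta|\le3$, where $\nu_*\ge2$ and $\nu_*>(d+2)/4$. Then there is a solution with $\|X-R\|_{H^1}=o(t^{2-\nu_*})$.
\item[(iii)] Let $d\le6$, $N=1$, $g\equiv1$ and $\phi_1=\la x\ra^{-\nu}$ with $\nu>0$. A solution satisfying \eqref{class} exists almost surely if $\nu>1/2$, and almost surely does not exist if $\nu\le1/2$. For $\nu>1/2$ it can be chosen so that
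\[
0<\limsup_{t\to\infty}\frac{\|X(t)-R(t)\|_{H^1}}{t^{\frac12-\nu}\sqrt{\log\log t}}<\infty\qquad\text{a.s.}
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Part (ii) drops \eqref{old}, makes $\nu_0$ explicit, and squares the rate of \cite{RSSZ25}. The same rate holds in the gauge used there, because that gauge changes $R$ by $O(t^{-\nu_*})$.

The condition $v_k\ne0$ is assumed in \cite{RSZ23} and is used in \cite[Section 3]{RSSZ25}. If one velocity vanishes, \eqref{est} and \eqref{est2} still hold provided $\nu$ is replaced by $-2$ in \eqref{cond}. Indeed, $v_k\ne0$ serves only to bound $\partial^\beta\phi_l$ by $Ct^{-\nu-(|\beta|\wedge2)}$ near $x_k^0(t)$, and this is trivial for $\nu=-2$.
\end{remark}

\begin{remark}
Two questions remain open. For $d\ge6$ we do not know whether $\sigma=0$ suffices; there $p<2$, and our restriction comes from the low regularity of the nonlinearity. Also, Theorem \ref{nec} does not exclude solutions for which $\dist(t,X)$ decays very slowly. We do not claim that $X$ is adapted.
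\end{remark}

\subsection{Strategy of the proof}
We keep the scheme of \cite{MM06,CMM11,RSSZ25}: solve backward from a large time, control the unstable modes by a topological argument, and pass to the limit. The estimates of the remainder $\ve$ are different. The localized Lyapunov functional of \cite{MMT06}, used in \cite{RSZ23,RSSZ25}, has a derivative of size $C(t^{-1}+\sup_{s\ge t}|M(\infty)-M(s)|)\|\ve\|_{H^1}^2$. This is the origin of both $\nu_0$ and \eqref{old}.

\smallskip
\noindent{\bf $\bullet$ Rescaling with finite memory.} Let $m_l(t)=\int_0^te^{-(t-s)}dM_l(s)$ and $\Phi=\sum_l\phi_lm_l$. Since $dm=dM-m\,dt$, the function $u=e^{-i\Phi}X$ solves
\begin{equation}\label{RNLS}\tag{RNLS}
i\partial_tu+\Delta u+\cB u+|u|^{p-1}u=0,\qquad\cB=2i\na\Phi\cdot\na+i\Delta\Phi+V,\quad V=\Phi-|\na\Phi|^2.
\end{equation}
The size of $m(t)$ reflects only the recent increments of the noise. We let the solitons follow Newton's law as in \cite{FGJS04}, so that $\ve$ is forced only at the level of $\na^2\Phi$.

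\smallskip
\noindent{\bf $\bullet$ A conserved form at the level of the mass.} For each soliton we construct a form $\|\eta\|_{L^2}^2+\la\cK\eta,\eta\ra$ which is conserved by the linearized flow, with $\cK$ exponentially localized. It is the classical analogue of the number of quasi-particles in Bogoliubov's theory (see \cite{NNS16}); we have not seen it used for multi-solitons. Its principal part is the same for all solitons, so the forms can be combined without cut-offs and no $C/t$ loss occurs. The noise conserves the principal part exactly.

\smallskip
\noindent{\bf $\bullet$ Local smoothing.} A Morawetz estimate and a crude energy estimate then control $\na\ve$, with a loss of about $t^{1/2}$ that is affordable.

\begin{notation}
We write $\la u,v\ra=\Re\int u\bar v$, and operators are real-linear. Let $f(z)=|z|^{p-1}z$, with real differential $f'(z)$, and $F(z)=|z|^{p+1}/(p+1)$. Set
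\[
q=p\wedge2,\qquad\kappa_0=1\wedge\tfrac4d,\qquad\kappa_1=1\wedge\tfrac{p-1}2,\qquad v_*=\tfrac14\min\{|v_k|,\,|v_j-v_k|:\ j\ne k\}.
\]
Constants $c,C>0$ may change from line to line. In terms $e^{-ct}$, the constant $c$ depends only on $d$, $p$ and the soliton parameters. Time is always taken large.
\end{notation}

\section{Geometrical decomposition}

\subsection{Linearized Schr\"odinger operators}
In this subsection we fix $k$ and write $Q=Q_k$. The function $Q$ and its derivatives decay exponentially, and $|\na Q|\le CQ$. Let $\cL=-\Delta+w_k^{-2}-f'(Q)$ and $\Lambda Q=\frac2{p-1}Q+y\cdot\na Q$. Then
\begin{equation}\label{alg}
\cL(iQ)=\cL\partial_jQ=0,\qquad\cL(iy_jQ)=-2i\partial_jQ,\qquad\cL\Lambda Q=-2w_k^{-2}Q,
\end{equation}
and $\la Q,\Lambda Q\ra\ne0$ because $p\ne1+4/d$.

We use the following known facts (see \cite{CMM11,DR10} and \cite[Section 2.1]{RSSZ25}). There are $e_k>0$ and exponentially decaying Schwartz functions $Y^\pm\ne0$ with $i\cL Y^\pm=\pm e_kY^\pm$, and
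\begin{equation}\label{coer}
\la\cL\eta,\eta\ra\ge c\|\eta\|_{H^1}^2\qquad\text{if }\eta\perp iQ,\ \partial_jQ,\ iY^+,\ iY^-.
\end{equation}
Let $E=\operatorname{span}_\R\{iQ,\Lambda Q,\partial_jQ,iy_jQ,Y^\pm\}$, so that $i\cL E\subset E$. For a small $c_0>0$ put $\|\psi\|_{\cZ}=\|e^{c_0\la y\ra}\psi\|_{H^1}$. By elliptic estimates, $E\subset\cZ$.

\begin{lemma}[Conserved form]\label{lemK}
There is a symmetric operator $\cK$ on $L^2$ such that
\begin{enumerate}
\item[(i)] $\|\cK\eta\|_{\cZ}\le C\|\eta\|_{L^2}$, and $(1+\cK)E=\{0\}$;
\item[(ii)] $\la\cK\eta,i\cL\eta\ra=\la\eta,if'(Q)\eta\ra$ for all $\eta\in H^1$;
\item[(iii)] $\la(1+\cK)\eta,\eta\ra\ge c\|\eta\|_{L^2}^2-C\sum_\psi\la\eta,i\psi\ra^2$, where $\psi$ runs over the above basis of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a positive operator.} The form $\la i\cdot,\cdot\ra$ is nondegenerate on $E$. Indeed, it pairs $iQ$ with $\Lambda Q$ and $\partial_jQ$ with $iy_jQ$. These functions are annihilated by $(i\cL)^2$, which is symmetric for the form, so they pair to zero with $Y^\pm$. Finally $\la iY^+,Y^-\ra\ne0$. Otherwise \eqref{coer} would apply to $Y^+$ minus its projection on $\operatorname{span}\{iQ,\partial_jQ\}$, contradicting $\la\cL Y^+,Y^+\ra=0$.

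Let $\Pi$ be the projection onto $(iE)^\perp$ along $E$. Since $\cL E\subset iE$, it commutes with $i\cL$, and $\Pi^*\cL\Pi=\cL\Pi$. For $\eta\in(iE)^\perp$ write $\eta=\eta'+\eta''$, with $\eta''\in\operatorname{span}\{iQ,\partial_jQ\}$ and $\eta'$ orthogonal to this span. The conditions $\eta\perp i\Lambda Q,\,y_jQ$ give $\|\eta''\|_{H^1}\le C\|\eta'\|_{L^2}$, and \eqref{coer} applies to $\eta'$. Hence $\cL$ is coercive on $(iE)^\perp\cap H^1$. Consequently
\[
\wt\cL=\cL\Pi+(1-\Pi)^*(1-\Pi)
\]
is self-adjoint on $H^2$ and coercive on all of $H^1$, and $\wt\cL\Pi=\cL\Pi$. Moreover $\wt\cL=\cL_0-\mathcal A$, where $\cL_0=-\Delta+w_k^{-2}$ and $e^{c_0\la y\ra}\mathcal A$ is bounded on $L^2$.

\emph{Step 2: a resolvent integral.} For $s\in\R$ let $G(s)=(\wt\cL+is)^{-1}$ and $G_0(s)=(\cL_0+is)^{-1}$. Multiplication by $i$ is antisymmetric, so $G(s)$ exists and is uniformly bounded by the Lax--Milgram theorem, and $G(s)^*=G(-s)$. From $G=G_0+G_0\mathcal AG$ we get $\|G(s)\|_{L^2\to L^2}\le C\la s\ra^{-1}$.

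We have $\|G_0(s)\|_{L^2\to H^1}\le C\la s\ra^{-1/2}$. Conjugation by $e^{c_0\la y\ra}$ changes $\cL_0$ by an operator of norm $O(c_0)$ from $H^1$ to $L^2$, so the same bound holds for $e^{c_0\la y\ra}G_0(s)e^{-c_0\la y\ra}$. Therefore $\|G(s)-G_0(s)\|_{L^2\to\cZ}\le C\la s\ra^{-3/2}$, and
\[
\cK_0=\frac1\pi\int_\R\big(G(s)-G_0(s)\big)ds
\]
is symmetric, bounded from $L^2$ to $\cZ$, and compact on $L^2$. Since $\frac1\pi\int_{-n}^nG_0\,ds=\frac2\pi\arctan(n\cL_0^{-1})\to1$ strongly,
\[
\Sigma:=1+\cK_0=\lim_{n\to\infty}\frac1\pi\int_{-n}^nG(s)\,ds\qquad\text{strongly}.
\]
For $\zeta\ne0$ we have $\la G(s)\zeta,\zeta\ra=\la G(s)\zeta,\wt\cL G(s)\zeta\ra>0$. Thus $\la\Sigma\zeta,\zeta\ra>0$, and the compactness of $\cK_0$ gives $\Sigma\ge c>0$.

\emph{Step 3: conservation.} For $\zeta\in H^2$, the identity $\wt\cL G(s)=1-isG(s)$ gives
\[
\la G(s)i\zeta,\wt\cL\zeta\ra=s\la G(s)i\zeta,i\zeta\ra.
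\]
The right-hand side is odd in $s$, so $\la\Sigma i\zeta,\wt\cL\zeta\ra=0$. Define $\cK$ by $1+\cK=(i\Pi)^*\Sigma(i\Pi)$. Then (i) and (iii) are clear. For $\eta\in H^2$,
\[
\la(1+\cK)\eta,i\cL\eta\ra=-\la\Sigma i\Pi\eta,\wt\cL\Pi\eta\ra=0.
\]
Since $\la\eta,i\cL\eta\ra=-\la\eta,if'(Q)\eta\ra$, this is (ii). It extends to $H^1$ by density.
\end{proof}

We restore the index and write $\cL_k,\cK_k,E_k,Y_k^\pm$.

\subsection{Geometrical decomposition and modulated final data}

\begin{lemma}\label{lwp}
Assume (H0) and let $m$ be continuous. Then \eqref{RNLS} is locally well-posed in $H^1$ in both time directions. Solutions continue as long as their $H^1$ norm is bounded, and they are unique in $L^\infty_{\rm loc}H^1$.
\end{lemma}

\begin{proof}
Under \eqref{A0} see \cite{BRZ16}. The usual argument also covers (H0), as follows. Near a time $t_0$, the function $e^{i\Phi(t_0)}u$ solves \eqref{RNLS} with $\na\Phi$ replaced by $A=\na\Phi(t)-\na\Phi(t_0)$. For some $s>1/2$, $\la x\ra^{2s}A$ is small in $W^{1,\infty}$ when $|t-t_0|$ is small. So $A\cdot\na$ has small norm from the local smoothing space $\la x\ra^sL^2_tH^{1/2}$ to its dual, and it is absorbed by the free Strichartz and local smoothing estimates (see e.g.\ \cite{MaMeTa08}). The zero-order terms are bounded on $L^2$ and $H^1$, and $[\na,A\cdot\na]$ is bounded from $H^1$ to $L^2$. Hence the Strichartz estimates hold locally in time, at the $L^2$ and $H^1$ levels, and Kato's method \cite[Chapter 4]{C03} applies.
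\end{proof}

As usual, the energy and virial identities below are justified for such solutions by mollification, using their Strichartz regularity.

Call parameters $\mathcal P=(x_k,\xi_k,\gamma_k)_{k\le K}$ \emph{admissible} at time $t$ if $|x_k-x_k^0(t)|+|\xi_k-v_k/2|\le2$ for all $k$. Set
\[
U_k\ve(y)=e^{-i(\xi_k\cdot y+\gamma_k)}\ve(x_k+y),\qquad\wt R_k=U_k^{-1}Q_k,\qquad\wt R=\wt R[\mathcal P]=\sum_k\wt R_k.
\]
We write $u=\wt R+\ve$ and $\eta_k=U_k\ve$, and we impose
\begin{equation}\label{orth}
\la\eta_k,y_jQ_k\ra=\la\eta_k,i\partial_jQ_k\ra=\la\eta_k,i\Lambda Q_k\ra=0\qquad\text{for all }j,k.
\end{equation}
The remaining components along $iE_k$ are $b_k=\la\eta_k,Q_k\ra$ and $a_k^\pm=\la\eta_k,iY_k^\pm\ra$. We collect them in vectors $\mathbf b,\mathbf a^\pm\in\R^K$. With $\theta_k=\gamma_k-\frac12v_k\cdot x_k+(\frac14|v_k|^2-w_k^{-2})t-\theta_k^0$, we have
\begin{equation}\label{link}
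\wt R_k=e^{i(\xi_k-v_k/2)\cdot(x-x_k)}R_k[x_k-x_k^0,\theta_k].
\end{equation}

\begin{lemma}\label{dec}
There is $\delta_*>0$ such that the following holds for large $t$ and admissible $\mathcal P'$.
\begin{enumerate}
\item[(i)] If $\|u-\wt R[\mathcal P']\|_{H^1}\le\delta_*$, there is a unique $\mathcal P$ near $\mathcal P'$ satisfying \eqref{orth}, and $|\mathcal P-\mathcal P'|+\|\ve\|_{H^1}\le C\|u-\wt R[\mathcal P']\|_{H^1}$. Along a solution, $\mathcal P$ is $C^1$ in time.
\item[(ii)] For $\mathcal P=\mathcal P'$ and $\mathbf z\in\R^K$ there is $\ve$, linear in $\mathbf z$, which satisfies \eqref{orth}, $\mathbf b=\mathbf a^+=0$, $\mathbf a^-=\mathbf z$ and $\|\ve\|_{H^1}\le C|\mathbf z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives of $\wt R_k$ in $x_k,\xi_k,\gamma_k$ are the images under $U_k^{-1}$ of $-\na Q_k-i\xi_kQ_k$, $iyQ_k$ and $iQ_k$. Up to $O(e^{-ct})$, their pairings with the functions in \eqref{orth} form a triangular matrix with nonzero constant diagonal. Thus (i) follows from the implicit function theorem and $u\in C^1H^{-1}$. For (ii), take $\ve\in\sum_kU_k^{-1}(iE_k)$. The Gram matrix of the natural basis of this space is an invertible block diagonal matrix plus $O(e^{-ct})$.
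\end{proof}

\section{Modulation equations and remainder}

\subsection{Control of noise}
The size of the noise near the solitons is measured by
\[
\tau(t)=\max_k\ \max_{1\le|\beta|\le3}\ \sup_{|x-x_k^0(t)|\le v_*t}t^{(|\beta|\wedge2)-2}|\partial^\beta\Phi(t,x)|.
\]
By (H0), $\tau\le Ct^{-\nu-2}|m(t)|$. Let
\[
\lambda(t)=t^{-\sigma-3/2}e^{-\delta t}.
\]
Here $\delta=0$, except in the exponential case of Theorem \ref{main}, where $\delta>0$ is small. In particular $\delta<\min_k e_k$, and all the errors $e^{-ct}$ below are $O(\lambda^3)$. The restriction on $\sigma$ in \eqref{cond} gives
\begin{equation}\label{key}
\lambda\le t^{-3/2},\qquad\lambda^{q-1}\le\lambda^{\kappa_0}\le t^{-1-c}.
\end{equation}
For deterministic $\psi\in C^1$, the equation $dm=dM-m\,dt$ yields
\begin{equation}\label{ibp}
\int_t^T\psi m_l\,ds=\int_t^T\psi\,dM_l-\big[\psi m_l\big]_t^T+\int_t^T\dot\psi m_l\,ds.
\end{equation}

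\begin{lemma}\label{noise}
Under (H1), almost surely $|m(t)|\le\log t$ for large $t$. Under the hypotheses of Theorem \ref{main}, almost surely
\begin{equation}\label{tau}
\tau=o(t^{-1/2}\lambda),\qquad\int_t^\infty\tau\,ds=o(\lambda),\qquad\int_t^\infty s\tau\,ds=o(t\lambda),
\end{equation}
and $|\alpha_k^*|+|\theta_k^*|=o(t^{-\sigma}e^{-\delta t})$. Furthermore, the improper integrals
\[
\hat\xi_k(t)=-\int_t^\infty\na\Phi(s,x_k^0(s))ds,\qquad\hat\alpha_k(t)=-2\int_t^\infty\hat\xi_k\,ds,\qquad\hat\theta_k(t)=-\int_t^\infty\Phi(s,x_k^0(s))ds
\]
converge, and
\begin{equation}\label{hat}
\hat\xi_k=o(t^{1/2}\lambda),\qquad|\hat\alpha_k-\alpha_k^*|+|\hat\theta_k+\Phi(t,x_k^0(t))-\theta_k^*|=o(t\lambda).
\end{equation}
\end{lemma}

\begin{proof}
On the event where the supremum in (H1) is at most $L$, the exponential martingale inequality and the Borel--Cantelli lemma give $\sup_{[n,n+1]}|M_l-M_l(n)|\le2\sqrt{L\log n}$ for large $n$. Since
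\[
m(t)=e^{-t}M(t)+\int_0^te^{-(t-s)}(M(t)-M(s))ds,
\]
we obtain $m=O(\sqrt{\log t})$.

Now assume \eqref{cond} and $\delta=0$. The local martingales $\int_0^t\la s\ra^{\sigma-\nu}dM_l$ converge, so an integration by parts gives $m=o(t^{\nu-\sigma})$. Stop $g$ when $\int_0^t\la s\ra^{2(\sigma-\nu)}|g|^2ds$ reaches $L$. For the stopped process, It\^o's isometry and Fubini's theorem give $\mathbb E\int\la t\ra^{2(\sigma-\nu)}|m|^2dt\le CL$. Letting $L\to\infty$, we see that this integral is almost surely finite for the original process. The first two bounds in \eqref{tau} follow, the second by the Cauchy--Schwarz inequality. The third follows from the second.

By (H0) and \eqref{cond}, the integrals $\int^\infty s^{\sigma+j}\na^j\phi_l(x_k^0(s))dM_l$ converge for $j=0,1$. Integrating by parts,
\[
\Big|\int_t^\infty\phi_l(x_k^0)dM_l\Big|+t\Big|\int_t^\infty\na\phi_l(x_k^0)dM_l\Big|+\Big|\int_t^\infty s\na\phi_l(x_k^0)dM_l\Big|=o(t^{-\sigma}).
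\]
This bounds $\alpha_k^*$ and $\theta_k^*$. Apply \eqref{ibp} with $\psi=\na\phi_l(x_k^0)$ and sum over $l$. The last two terms are $O(t\tau+\int_t^\infty\tau)$ in the limit $T\to\infty$, so $\hat\xi_k=o(t^{-\sigma-1})$. In particular $t\hat\xi_k\to0$, whence $\hat\alpha_k=2\int_t^\infty(s-t)\na\Phi(s,x_k^0)ds$. Finally apply \eqref{ibp} with $\psi=(s-t)\na\phi_l(x_k^0(s))$ and with $\psi=\phi_l(x_k^0(s))$. The boundary terms at infinity vanish, and the terms with $\dot\psi$ are $O(\int_t^\infty s\tau)$. This proves \eqref{hat}.

In the exponential case, $\tau$ and $\Phi(t,x_k^0(t))$ decay exponentially. By \eqref{ibp}, so do all the other quantities, and the claims hold for small $\delta$.
\end{proof}

\subsection{Control of modulation equations}
In the rest of this section $u=\wt R+\ve$ solves \eqref{RNLS} and satisfies \eqref{orth} with admissible parameters. We assume only that $\|\ve\|_{H^1}$ is small and that
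\begin{equation}\label{stand}
|m(t)|\le\log t,\qquad\tau(t)\le t^{-2}.
\end{equation}
Put
\[
h=f(\wt R+\ve)-f(\wt R),\qquad\cN=h-f'(\wt R)\ve,\qquad\cN_k=f(Q_k+\eta_k)-f(Q_k)-f'(Q_k)\eta_k.
\]
With $v_0=0$ and $\rho_s=\sum_{j=0}^K\la x-v_jt\ra^{-s}$, define
\[
D=\int\rho_{1+\kappa_1}|\na\ve|^2+\|\ve\|_{L^2}^2,\qquad P=\int\rho_1|\ve|^{p+1},\qquad\mathcal Q=\sum_k\la x-x_k\ra Q_k(x-x_k).
\]
Note that $D+P\lesssim\|\ve\|_{H^1}^2$ and $\|e^{-c\la y\ra}\eta_k\|_{H^1}^2\lesssim D$.

\begin{lemma}\label{nonlin}
We have
\begin{gather}
\int\mathcal Q|\cN|+\int|\Im(h\bar\ve)|+\int\la y\ra Q_k|\cN_k|\lesssim\|\ve\|_{L^2}^2+P+e^{-ct},\label{n1}\\
|\la\cN_k,\psi\ra|\lesssim\|\psi\|_{\cZ}D^{q/2},\label{n2}\\
\Big|\la\ve,ih\ra-\sum_k\la\eta_k,if'(Q_k)\eta_k\ra\Big|\lesssim\big(\|\ve\|_{L^2}^{\kappa_0}+\mathbf 1_{p>3}\|\ve\|_{H^1}^{p-2}\big)D+e^{-ct},\label{n3}\\
P\lesssim\|\ve\|_{H^1}^{p-1}\big(t^{\kappa_1}D+t^{-1}\|\ve\|_{H^1}^2\big).\label{n4}
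\end{gather}
\end{lemma}

\begin{proof}
Let $O_k$ be the set of points for which $x_k$ is the nearest centre. On $O_k$ the other solitons are bounded by $Ce^{-ct-c|x-x_k|}$. As $f'$ is locally H\"older continuous, both $\cN$ and $h-\sum_jf'(\wt R_j)\ve$ differ from $U_k^{-1}\cN_k$ on $O_k$ by $O(e^{-ct-c|x-x_k|}(1+|\ve|^p))$. So it suffices to estimate $\cN_k$ and $\Im(h\bar\ve)$. Write $Q=Q_k$ and $\eta=\eta_k$. Then
\[
|\cN_k|\lesssim Q^{p-2}|\eta|^2\ \text{ if }|\eta|\le Q/2,\qquad|\cN_k|\lesssim|\eta|^p\ \text{ otherwise}.
\]
Hence $Q|\cN_k|\lesssim Q^{q-1}(|\eta|^2+|\eta|^{p+1})$. Similarly, the identity
\begin{equation}\label{gauge}
\Im(h\bar\ve)=\big(|\wt R+\ve|^{p-1}-|\wt R|^{p-1}\big)\Im(\wt R\bar\ve)
\end{equation}
gives $|\Im(h\bar\ve)|\lesssim|\wt R|^{q-1}(|\ve|^2+|\ve|^{p+1})$. This proves \eqref{n1}. Estimate \eqref{n2} follows from $|\cN_k|\lesssim|\eta|^q+|\eta|^p$ and the H\"older and Sobolev inequalities.

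For \eqref{n3}, we bound $|\Im(\cN_k\bar\eta)|$ by $CQ^{p-2}|\eta|^3$ if $|\eta|\le Q/2$. Otherwise we bound it by $C(Q^{p-1}|\eta|^2+Q|\eta|^p)$, using \eqref{gauge} with $Q$ in place of $\wt R$. If $p\le2+\kappa_0$, all these terms are $\lesssim Q^{p-1-\kappa_0}|\eta|^{2+\kappa_0}$. The case $p>2+\kappa_0$ occurs only for $d\le3$ and $p>3$, and there we keep $Q|\eta|^p$ as an extra term. Since $p-1>\kappa_0$ and $H^1\subset L^{4/(2-\kappa_0)}$,
\[
\int Q^{p-1-\kappa_0}|\eta|^{2+\kappa_0}\lesssim\|\eta\|_{L^2}^{\kappa_0}\|e^{-c\la y\ra}\eta\|_{L^{4/(2-\kappa_0)}}^2\lesssim\|\ve\|_{L^2}^{\kappa_0}D.
\]
Likewise $\int Q|\eta|^p\lesssim\|\ve\|_{H^1}^{p-2}D$ for $p>3$.

Finally, Sobolev's inequality on unit cubes gives $P\lesssim\|\ve\|_{H^1}^{p-1}\int\rho_1(|\na\ve|^2+|\ve|^2)$. Since $\rho_1\le t^{\kappa_1}\rho_{1+\kappa_1}+C/t$, we get \eqref{n4}.
\end{proof}

The deviations from Newton's equations are
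\begin{gather*}
\mu_k^1=\dot x_k-2\xi_k-2\na\Phi(x_k),\qquad\mu_k^2=\dot\xi_k-\na\Phi(x_k),\\
\mu_k^3=\dot\gamma_k-\xi_k\cdot\dot x_k+|\xi_k|^2-w_k^{-2}-\Phi(x_k)+2\xi_k\cdot\na\Phi(x_k).
\end{gather*}
Let $|\mu|$ be the sum of their moduli, and let $\mathcal R=\tau+\|\ve\|_{L^2}^2+P+e^{-ct}$.

\begin{proposition}[Control of modulation equations]\label{mod}
We have
\begin{gather}
|\mu_k^1|+|\mu_k^2|\lesssim\mathcal R,\qquad|\mu_k^3|\lesssim\mathcal R+|\mathbf b|,\label{m1}\\
|\dot\theta_k-\Phi(t,x_k^0)|\lesssim|\xi_k-v_k/2|^2+t\tau+|\mu|,\label{m2}\\
|\dot a_k^\pm\mp e_ka_k^\pm|\lesssim|\mu|+\tau+\|\ve\|_{H^1}^q+e^{-ct}.\label{m3}
\end{gather}
Moreover, for $t<T$,
\begin{equation}\label{m4}
|\mathbf b(t)-\mathbf b(T)|\lesssim\|\ve(t)\|_{L^2}^2+\|\ve(T)\|_{L^2}^2+\int_t^T\|\ve\|_{L^2}\|\ve\|_{H^1}\frac{ds}s+e^{-ct}.
\end{equation}
\end{proposition}

\begin{proof}
A direct computation gives
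\[
U_k(i\partial_t+\Delta+\cB)U_k^{-1}=i\partial_t+\Delta-w_k^{-2}+\cM_k+\cB_k,
\]
where $\cM_k=-i\mu_k^1\cdot\na-\mu_k^2\cdot y-\mu_k^3$ and
\[
\cB_k=2i\big(\na\Phi-\na\Phi(x_k)\big)\cdot(\na+i\xi_k)+i\Delta\Phi-|\na\Phi|^2+\Phi-\Phi(x_k)-y\cdot\na\Phi(x_k).
\]
Here $\Phi$ and its derivatives are evaluated at $x_k+y$ unless indicated. By Taylor's formula and \eqref{stand}, the coefficients of $\cB_k$ and their first derivatives are $O(\tau\la y\ra^2)$ for $|y|\le v_*t/2$. Elsewhere they are $O(\la y\ra\log^2t)$. Consequently
\begin{equation}\label{eta}
\partial_t\eta_k=-i\cL_k\eta_k+i\cM_k(Q_k+\eta_k)+i\cN_k+\mathcal E_k,\qquad|\la\mathcal E_k,\psi\ra|\lesssim\big(\tau+(1+|\mu|)e^{-ct}\big)\|\psi\|_{\cZ}.
\end{equation}
The term $\mathcal E_k$ consists of $i\cB_k(Q_k+\eta_k)$ and of the terms containing some $\wt R_j$ with $j\ne k$. We note that
\begin{equation}\label{MQ}
i\cM_kQ_k=\mu_k^1\cdot\na Q_k-i\mu_k^2\cdot yQ_k-i\mu_k^3Q_k\in E_k,\qquad|\la i\cM_k\eta_k,\psi\ra|\lesssim|\mu|\|\ve\|_{L^2}\|\psi\|_{\cZ}.
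\end{equation}

Test \eqref{eta} against $\psi=y_jQ_k$, $i\partial_jQ_k$ and $i\Lambda Q_k$. The left-hand side vanishes. By \eqref{alg} and \eqref{orth}, the linear term $\la\eta_k,\cL_k(i\psi)\ra$ equals $0$, $0$ and $2w_k^{-2}b_k$, respectively. The term $\la i\cM_kQ_k,\psi\ra$ is a nonzero multiple of $\mu_{k,j}^1$, $\mu_{k,j}^2$ and $\mu_k^3$, respectively. By \eqref{n1}, the other terms are $O(\mathcal R+|\mu|(\|\ve\|_{L^2}+e^{-ct}))$. We first obtain $|\mu|\lesssim\mathcal R+|\mathbf b|\lesssim1$, and then \eqref{m1}, because $|\mathbf b|\lesssim\|\ve\|_{L^2}$. Testing against $iY_k^\pm$ and using \eqref{n2} gives \eqref{m3}. Estimate \eqref{m2} follows from the identity
\[
\dot\theta_k=\Phi(x_k)+|\xi_k-v_k/2|^2-v_k\cdot\na\Phi(x_k)+\mu_k^3+(\xi_k-v_k/2)\cdot\mu_k^1.
\]

For \eqref{m4} we use the local mass, as in \cite{MM06,RSZ23}. Let $\varphi_k=\varphi((x-x_k^0(t))/(v_*t))$, where $\varphi$ is smooth, equals $1$ for $|x|\le1/2$ and vanishes for $|x|\ge1$. Then
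\[
\int\varphi_k|u|^2=\|Q_k\|_{L^2}^2+2b_k+O(\|\ve\|_{L^2}^2+e^{-ct}).
\]
We also have $\partial_t|u|^2=-2\operatorname{div}(\Im(\bar u\na u)+|u|^2\na\Phi)$. The derivatives of $\varphi_k$ are $O(1/t)$, and on their support $\wt R$ is exponentially small and $|\na\Phi|\le1$. Hence $|\frac d{dt}\int\varphi_k|u|^2|\lesssim t^{-1}\|\ve\|_{L^2}\|\ve\|_{H^1}+e^{-ct}$, which gives \eqref{m4}.
\end{proof}

\subsection{Control of the remainder}
The remainder solves
\begin{equation}\label{eps}
i\partial_t\ve+\Delta\ve+\cB\ve+h+\Psi=0,\qquad\Psi=\sum_kU_k^{-1}(\cM_k+\cB_k)Q_k+f(\wt R)-\sum_kf(\wt R_k).
\end{equation}
The bounds on $\cB_k$ give
\begin{equation}\label{Psi}
\Big\|\Psi-\sum_kU_k^{-1}\cM_kQ_k\Big\|_{H^1}\lesssim\tau+e^{-ct},\qquad\|\Psi\|_{H^1}\lesssim|\mu|+\tau+e^{-ct}.
\end{equation}
Our main functional is
\[
\mathcal G=\|\ve\|_{L^2}^2+\sum_k\la\cK_k\eta_k,\eta_k\ra.
\]

\begin{proposition}[Control of the $L^2$ norm]\label{L2}
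We have
\begin{gather}
c\|\ve\|_{L^2}^2-C(|\mathbf a^+|^2+|\mathbf a^-|^2+|\mathbf b|^2)\le\mathcal G\le C\|\ve\|_{L^2}^2,\label{G1}\\
|\dot{\mathcal G}|\lesssim\|\ve\|_{L^2}\big(\tau+D^{q/2}+|\mu|\|\ve\|_{L^2}\big)+\big(\|\ve\|_{L^2}^{\kappa_0}+\mathbf 1_{p>3}\|\ve\|_{H^1}^{p-2}\big)D+e^{-ct}.\label{G2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\eta_k'=\mathbf 1_{|y|\le v_*t}\,\eta_k$. The balls $|x-x_k|\le v_*t$ are disjoint, so $\|\ve\|_{L^2}^2-\sum_k\|\eta_k'\|_{L^2}^2$ is the mass of $\ve$ outside them. By Lemma \ref{lemK}(i) and the symmetry of $\cK_k$,
\[
\la\cK_k\eta_k,\eta_k\ra=\la\cK_k\eta_k',\eta_k'\ra+O(e^{-ct}\|\ve\|_{L^2}^2).
\]
Thus \eqref{G1} follows from Lemma \ref{lemK}(iii), applied to $\eta_k'$, and \eqref{orth}.

Since $\Delta+\cB$ is symmetric,
\[
\tfrac12\dot{\mathcal G}=\la\ve,ih\ra+\la\ve,i\Psi\ra+\sum_k\la\cK_k\eta_k,\partial_t\eta_k\ra.
\]
Insert \eqref{eta} and \eqref{Psi}. By Lemma \ref{lemK}(ii), the terms $-\la\cK_k\eta_k,i\cL_k\eta_k\ra$ cancel the quadratic part of $\la\ve,ih\ra$ and leave the difference estimated in \eqref{n3}. The terms containing $\cM_kQ_k$ add up to $\sum_k\la(1+\cK_k)\eta_k,i\cM_kQ_k\ra$, which vanishes by \eqref{MQ} and Lemma \ref{lemK}(i). The remaining terms are bounded by \eqref{Psi} and by \eqref{n2}, \eqref{eta}, \eqref{MQ} with $\psi$ equal to $\cK_k\eta_k$ or $i\cK_k\eta_k$.
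\end{proof}

To control $\na\ve$, let $\chi_0$ be the radial function with $\chi_0(0)=\chi_0'(0)=0$ and $\chi_0''(r)=\la r\ra^{-1-\kappa_1}$. Put $\chi=\sum_{j=0}^K\chi_0(x-v_jt)$. Its spatial derivatives of orders $1$ to $4$ are bounded, and
\[
\na^2\chi\ge\rho_{1+\kappa_1}\mathrm{Id},\qquad|\na^2\chi|+|\partial_t\na\chi|\lesssim\rho_1\lesssim\rho_{1+\kappa_1}^{1/2}.
\]
With $\wt F=F(\wt R+\ve)-F(\wt R)-\Re(f(\wt R)\bar\ve)$, define
\[
\mathcal V=\Im\int\na\chi\cdot\na\ve\,\bar\ve,\qquad\mathcal H=\frac12\|\na\ve\|_{L^2}^2-\int\wt F,\qquad\mathcal S=(|\mu|+\tau)\|\ve\|_{H^1}+e^{-ct}.
\]

\begin{proposition}[Control of the gradient]\label{H1}
We have
\begin{equation}\label{VH}
\dot{\mathcal V}\ge D-C\big(\log^2t\,\|\ve\|_{L^2}^2+P+\mathcal S\big),\qquad|\dot{\mathcal H}|\lesssim(D+P)\log^2t+\mathcal S.
\end{equation}
\end{proposition}

\begin{proof}
For any space or time derivative $\partial$ we have $\partial\wt F=\Re(h\,\overline{\partial\ve})+\Re(\cN\,\overline{\partial\wt R})$. Also $|\wt F|+|h||\ve|\lesssim|\ve|^2+|\ve|^{p+1}$ and $|\na\wt R|\lesssim\mathcal Q$. Let $A$ be a real vector field with $|A|\lesssim1$ and $|\operatorname{div}A|\lesssim\rho_1$. An integration by parts and \eqref{n1} give
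\begin{equation}\label{vf}
|\la h,A\cdot\na\ve+\tfrac12(\operatorname{div}A)\ve\ra|\lesssim\|\ve\|_{L^2}^2+P+e^{-ct}.
\end{equation}

Let $\mathcal D=\na\chi\cdot\na+\frac12\Delta\chi$. By \eqref{eps},
\[
\dot{\mathcal V}=2\int\na^2\chi(\na\ve,\na\bar\ve)-\frac12\int\Delta^2\chi\,|\ve|^2+\Im\int\partial_t\na\chi\cdot\na\ve\,\bar\ve-\la[\cB,\mathcal D]\ve,\ve\ra-2\la\mathcal D\ve,h+\Psi\ra.
\]
By (H0) and \eqref{stand}, $[\cB,\mathcal D]$ is a first-order operator whose first-order coefficient is $O(\la x\ra^{-1}\log t)$ and whose zero-order coefficient is $O(\log^2t)$. So the third and fourth terms are bounded by $\int\rho_{1+\kappa_1}|\na\ve|^2+C\log^2t\,\|\ve\|_{L^2}^2$. The last term is handled by \eqref{vf} and \eqref{Psi}. This proves the first inequality.

Next, \eqref{eps} gives
\[
\dot{\mathcal H}=-\la\Delta\ve+h,\,i\cB\ve+i\Psi\ra-\la\cN,\partial_t\wt R\ra,\qquad i\cB=-2\na\Phi\cdot\na-\Delta\Phi+iV.
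\]
The terms with $\Psi$ are $O(\mathcal S)$, because $\|h\|_{H^{-1}}\lesssim\|\ve\|_{H^1}$. Since $|\partial_t\wt R|\lesssim\mathcal Q\log t$, the last term is covered by \eqref{n1}. The term $\la h,i\cB\ve\ra$ is covered by \eqref{vf} with $A=\na\Phi/\log t$, together with \eqref{n1}. Finally, an integration by parts and (H0) give
\[
|\la\Delta\ve,i\cB\ve\ra|\lesssim\int|\na^2\Phi||\na\ve|^2+\big(|\na\Delta\Phi|+|\na V|\big)|\ve||\na\ve|\lesssim D\log^2t.\qedhere
\]
\end{proof}

\section{Uniform estimates of approximating solutions}

Assume the hypotheses of Theorem \ref{main} and fix a path for which Lemma \ref{noise} holds. Let $r(t)=\lambda(t)/\log t$, and let $\mathbb B$ be the closed unit ball of $\R^K$. For large $T$ and $\mathbf z\in\mathbb B$, let $u_{T,\mathbf z}$ be the solution to \eqref{RNLS} with the final data given by Lemma \ref{dec}(ii) for
\begin{equation}\label{final}
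x_k=x_k^0+\hat\alpha_k,\quad\xi_k=\frac{v_k}2+\hat\xi_k,\quad\theta_k=\hat\theta_k,\quad\mathbf b=\mathbf a^+=0,\quad\mathbf a^-=r(T)\mathbf z\qquad\text{at }t=T.
\end{equation}
In this section $o(\cdot)$ refers to $t\to\infty$ and is uniform in $T$ and $\mathbf z$. The bootstrap assumptions are
\begin{equation}\label{boot}
\|\ve\|_{L^2}\le\lambda,\qquad\|\ve\|_{H^1}\le t^{1/2}\lambda\log^3t,\qquad|x_k-x_k^0|+|\xi_k-v_k/2|\le1,\qquad|\mathbf a^-|\le r.
\end{equation}

\begin{theorem}[Uniform estimate]\label{unif}
There is $T_0$ with the following property. For each $T>T_0$ and each $\mathbf z_0$ in the interior of $\mathbb B$, there is $\mathbf z\in\mathbb B$ such that $u_{T,\mathbf z}$ exists and satisfies \eqref{boot} on $[T_0,T]$, and $\mathbf a^-(T_0)=r(T_0)\mathbf z_0$.
\end{theorem}

\subsection{Bootstrap estimates}

\begin{proposition}\label{improve}
Let $T_0$ be large, and suppose that \eqref{boot} holds on $[t_*,T]\subset[T_0,T]$. Then on this interval
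\begin{gather}
\|\ve\|_{L^2}=o(\lambda),\qquad\|\ve\|_{H^1}\lesssim t^{1/2}\lambda\log^2t,\qquad|\dot a_k^\pm\mp e_ka_k^\pm|\lesssim t^{-c}\lambda,\label{i1}\\
\xi_k-v_k/2-\hat\xi_k=o(\lambda),\qquad|x_k-x_k^0-\hat\alpha_k|+|\theta_k-\hat\theta_k|=o(t\lambda).\label{i2}
\end{gather}
In particular, the first three inequalities in \eqref{boot} are strict.
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise bounds.} Note that \eqref{stand} holds and that $\|\ve\|_{H^1}\le t^{-1}\log^3t$. From \eqref{m4} and \eqref{n4},
\begin{equation}\label{bP}
|\mathbf b|\lesssim t^{1/2}\lambda^2\log^3t,\qquad P\lesssim t^{-c}D+\lambda^2.
\end{equation}
By \eqref{key}, $\|\ve\|_{H^1}^q\le t\lambda^q\log^6t\lesssim t^{-c}\lambda$. With \eqref{tau} and \eqref{m1} this gives $|\mu|+\tau\lesssim t^{-c}\lambda$. The last bound in \eqref{i1} now follows from \eqref{m3}. Integrating it from $T$, where $\mathbf a^+=0$, we get $|\mathbf a^+|\lesssim t^{-c}\lambda$.

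\emph{Step 2: the gradient.} By \eqref{m1} and \eqref{bP}, $\mathcal S\lesssim\tau\|\ve\|_{H^1}+P+\lambda^2$. By \eqref{tau} and \eqref{boot},
\[
\int_t^T\tau\|\ve\|_{H^1}ds+|\mathcal V(t)|+|\mathcal V(T)|\lesssim t^{1/2}\lambda^2\log^3t.
\]
Integrate the first inequality in \eqref{VH}, and absorb the part $t^{-c}D$ of $P$. This gives
\begin{equation}\label{intD}
\int_t^T(D+P+\mathcal S)\,ds\lesssim t\lambda^2\log^2t.
\end{equation}
Integrate the second inequality in \eqref{VH}, applying \eqref{intD} on dyadic intervals. Since $|\mathcal H(T)|\lesssim r(T)^2$, we get $|\mathcal H(t)|\lesssim t\lambda^2\log^4t$. As
\[
\mathcal H\ge\tfrac12\|\na\ve\|_{L^2}^2-C\|\ve\|_{L^2}^2-C\|\ve\|_{H^1}^{p+1},
\]
the second bound in \eqref{i1} follows.

\emph{Step 3: the $L^2$ norm.} Young's inequality gives $\lambda D^{q/2}\le\lambda^{q-1}(D+\lambda^2)$. If $p>3$, then $\|\ve\|_{H^1}^{p-2}\le t^{-1-c}$. So \eqref{G2} and \eqref{key} yield
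\[
|\dot{\mathcal G}|\lesssim\lambda\tau+t^{-1-c}(D+\lambda^2).
\]
By \eqref{tau} and \eqref{intD}, the integral of the right-hand side over $[t,T]$ is $o(\lambda^2)$. Also $|\mathcal G(T)|\lesssim r(T)^2$ and $|\mathbf a^+|+|\mathbf a^-|+|\mathbf b|=o(\lambda)$. Hence \eqref{G1} gives $\|\ve\|_{L^2}=o(\lambda)$.

\emph{Step 4: the parameters.} By \eqref{tau} and \eqref{intD}, $\int_t^T\mathcal R\,ds=o(\lambda)$. By \eqref{m1},
\[
\frac d{dt}(\xi_k-\hat\xi_k)=O(\mathcal R),\qquad\frac d{dt}(x_k-x_k^0-\hat\alpha_k)=2\Big(\xi_k-\frac{v_k}2-\hat\xi_k\Big)+O(t\tau+\mathcal R).
\]
Integrating from $T$ and using \eqref{final} and \eqref{tau}, we obtain the bounds on $\xi_k$ and $x_k$ in \eqref{i2}. Then $|\xi_k-v_k/2|^2\lesssim t\lambda^2$ by \eqref{hat}. So \eqref{m2} gives $|\frac d{dt}(\theta_k-\hat\theta_k)|\lesssim t\tau+t^{-c}\lambda$, whose integral is $o(t\lambda)$. Finally $\hat\alpha_k$ and $\hat\xi_k$ tend to zero, so the third inequality in \eqref{boot} is strict.
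\end{proof}

\subsection{Topological arguments}

\begin{proof}[Proof of Theorem \ref{unif}]
We follow the argument of \cite{CMM11}. Let $t_*(\mathbf z)$ be the least time in $[T_0,T]$ such that $u_{T,\mathbf z}$ exists, is decomposed, and satisfies \eqref{boot} on $[t_*,T]$. By Lemmas \ref{lwp} and \ref{dec}, the solution and its decomposition extend slightly below $t_*$. Put $n(t)=|\mathbf a^-(t)|^2/r(t)^2$. By Proposition \ref{improve}, $n(t_*)=1$ whenever $t_*>T_0$. Since $-\dot r/r=\delta+o(1)$, estimate \eqref{i1} gives
\[
\dot n\le-2\big(\min_ke_k-\delta-o(1)\big)n+o(1)\sqrt n\qquad\text{on }[t_*,T].
\]
So $\dot n<0$ wherever $n=1$, if $T_0$ is large. It follows that $n<1$ on $(t_*,T]$. It also follows that $n>1$ just below $t_*$ whenever $n(t_*)=1$. In particular $t_*=T$ if $|\mathbf z|=1$.

The other inequalities in \eqref{boot} are strict, and the solution depends continuously on $\mathbf z$. Therefore $t_*$ is continuous on $\mathbb B$. The map $\mathbf z\mapsto\mathbf a^-(t_*)/r(t_*)$ is thus continuous from $\mathbb B$ to $\mathbb B$, and it is the identity on the sphere. By Brouwer's theorem it is onto. For a preimage of $\mathbf z_0$ we have $n(t_*)<1$, which forces $t_*=T_0$.
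\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Fix a path as in Section 4, fix $\mathbf z_0$, and let $u_n$ be given by Theorem \ref{unif} with $T=n$. The $u_n$ are bounded in $L^\infty H^1$, and $\partial_tu_n$ is bounded in $H^{-1}$ on compact time intervals. The parameters are equi-Lipschitz on such intervals. Along a subsequence, the parameters converge locally uniformly, and $u_n\to u$ in $C_{\rm loc}([T_0,\infty);L^2_{\rm loc})$ and weakly in $H^1$ at each time. The limit solves \eqref{RNLS} and lies in $L^\infty H^1$. By Lemma \ref{lwp}, it belongs to $C([T_0,\infty);H^1)$. The relations \eqref{orth}, \eqref{boot} and \eqref{i2} pass to the limit.

Let $X=e^{i\Phi}u$. We have $\|e^{i\Phi}\ve\|_{H^1}\lesssim\|\ve\|_{H^1}+\|\ve\|_{L^2}\log t$ and
\begin{equation}\label{phase}
\big\|(e^{\pm i\Phi}-e^{\pm i\Phi(t,x_k^0)})\wt R_k\big\|_{H^1}\lesssim t\tau+e^{-ct}.
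\end{equation}
Together with \eqref{link}, \eqref{tau} and $|\xi_k-v_k/2|\lesssim t^{1/2}\lambda$, this gives
\[
\Big\|X-\sum_kR_k\big[x_k-x_k^0,\ \theta_k+\Phi(t,x_k^0)\big]\Big\|_{H^1}\lesssim t^{1/2}\lambda\log^3t.
\]
By \eqref{i2} and \eqref{hat}, the parameters in this formula differ from $(\alpha_k^*,\theta_k^*)$ by $o(t\lambda)$. After enlarging $T_0$ we obtain \eqref{est}. The estimate \eqref{est2} and the exponential bound follow from the bound on $\alpha_k^*,\theta_k^*$ in Lemma \ref{noise}.

\emph{Measurability.} We use the projection and selection theorems \cite[Theorems III.22 and III.23]{CV77}. They state that if $\mathscr F$ is complete, $\mathcal X$ is Polish and $\Gamma\in\mathscr F\otimes\mathscr B(\mathcal X)$, then the projection of $\Gamma$ to $\Omega$ lies in $\mathscr F$, and on this projection $\Gamma$ admits a measurable selection.

For an integer $n\ge2$, let $\Gamma_n$ be the set of $(\omega,X)\in\Omega\times C([n,\infty);H^1)$ such that $X$ is a solution on $[n,\infty)$ and satisfies \eqref{est} there. In the exponential case we also include the exponential bound. It suffices to check the integrated equation against countably many test functions at rational times, and the inequalities at rational times. Each of these conditions involves a function that is measurable in $\omega$ and continuous in $X$. Hence $\Gamma_n$ is product measurable. Its projection $\Omega_n$ lies in $\mathscr F$, and $\mathbb P(\bigcup_n\Omega_n)=1$ by the first part. Let $T_0=\min\{n:\omega\in\Omega_n\}$, and on $\{T_0=n\}$ let $X$ be a measurable selection of $\Gamma_n$.
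\end{proof}

\begin{remark}
The identity $\mathbf a^-(T_0)=r(T_0)\mathbf z_0$ also passes to the limit, so different $\mathbf z_0$ give different solutions. Thus almost every path carries a $K$-parameter family of multi-solitons, as in the deterministic one-dimensional result of \cite{C14}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{nec}]
Fix a path with $|m(t)|\le\log t$ for large $t$. Since $\nu>0$ and $\tau\lesssim t^{-\nu-2}\log t$, condition \eqref{stand} holds, $\int^\infty t\tau\,dt<\infty$, and $\Phi(t,x_k^0(t))\to0$.

Suppose that $X$ satisfies \eqref{class}, and let $u=e^{-i\Phi}X$. By \eqref{phase}, $u$ lies within $O(t^{-s}\log t+t\tau+e^{-ct})$ in $H^1$ of a sum $\sum_kR_k[\alpha_k,\theta_k']$, where $\alpha_k\to0$ and $e^{i\theta_k'}\to1$. By Lemma \ref{dec}, for large $t$ it has a $C^1$ decomposition with admissible parameters, and
\[
\|\ve\|_{H^1}+|\xi_k-v_k/2|\lesssim t^{-s'}\ \text{ for some }s'>\tfrac12,\qquad e^{i\theta_k(t)}\to1.
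\]
Being continuous, $\theta_k$ converges. Letting $T\to\infty$ in \eqref{m4} gives $|\mathbf b|\lesssim t^{-2s'}$. By \eqref{m1}, the right-hand side of \eqref{m2} is then integrable. Hence $\int^T\Phi(t,x_k^0(t))dt$ converges as $T\to\infty$.

By \eqref{ibp} with $\psi=\phi_l(x_k^0)$, the local martingale $\sum_l\int_0^T\phi_l(x_k^0)dM_l$ converges along this path, for every $k$. Outside a null set, a continuous local martingale converges only where its quadratic variation is finite \cite[Chapter V, \S1]{RY99}. The null sets used do not depend on $X$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i) take $\sigma=\nu=0$ in Theorem \ref{main}, and for (ii) take $\sigma=\nu=\nu_*-2$.

In (iii), non-existence for $\nu\le1/2$ follows from Theorem \ref{nec}. For $\nu>1/2$, apply Theorem \ref{main} with $\max\{0,\nu-1\}<\sigma<\nu-1/2$. The solution satisfies \eqref{class}. Since $t^{-\sigma-1/2}=o(t^{1/2-\nu})$, estimate \eqref{est} shows that $\|X-R\|_{H^1}$ is comparable to $\sum_k(|\alpha_k^*|+|\theta_k^*|)$, up to an error $o(t^{1/2-\nu})$.

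The process $\theta_k^*$ is a Brownian motion evaluated at a deterministic time comparable to $t^{1-2\nu}$. The components of $\int_t^\infty s\na\phi_1(x_k^0)dB_1$ and $\int_t^\infty\na\phi_1(x_k^0)dB_1$ are Brownian motions evaluated at times $O(t^{1-2\nu})$ and $O(t^{-1-2\nu})$, respectively. The law of the iterated logarithm at zero completes the proof.
\end{proof}

\end{document}
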